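\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unitarity and chiral constraints on the form factors of the radiative $\pi$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the form factors of $\pi\to e\nu\gamma$ without resonance saturation. The $q^2$ dependence of the vector and axial-vector form factors is bounded in terms of the sum of the pion polarizabilities. For the tensor form factor we replace the soft-pion relation by a sum rule that is exact in the quark mass, and we compute its chiral logarithms. With published lattice input we find $f_T(0)=0.226(5)(6)$ at $2$~GeV. The first error, which estimates the uncalculated chiral corrections, drops from $5\%$ to about $2\%$.
\end{abstract}

\section{Main results and conclusions}

The radiative pion decay (RPD), $\pi\to e\nu\gamma$, has a long history as a probe of tensor interactions beyond the Standard Model (SM) \cite{BK,Voloshin}. The final PIBETA data \cite{PIBETA} agree with the SM. Turning this agreement into a limit on new physics requires the $q^2$ dependence of the SM form factors and the size of the tensor one. Mateu and Portol\'es \cite{Mateu,MP} obtained both from a truncated large-$N_C$ spectrum. Here we constrain them using unitarity and chiral symmetry. We work at first order in $e$, with $m_u=m_d=m$.

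Besides inner bremsstrahlung, the SM amplitude has a structure-dependent (SD) part. For pion momentum $p$, photon momentum $k$ and $q=p-k$,
\begin{align}
\langle\gamma|\bar u\gamma_\mu d|\pi^-\rangle&=-\frac{e}{M_\pi}F_V(q^2)\,\varepsilon_{\mu\nu\alpha\beta}\,\epsilon^{*\nu}p^\alpha k^\beta,\nonumber\\
\langle\gamma|\bar u\gamma_\mu\gamma_5 d|\pi^-\rangle_{\rm SD}&=\frac{ie}{M_\pi}F_A(q^2)\left[(p\cdot k)\,\epsilon^*_\mu-(p\cdot\epsilon^*)\,k_\mu\right].
\label{VA}
\end{align}
We measure the $q^2$ dependence by $D_i(q^2)=M_\pi^2[F_i(q^2)-F_i(0)]/q^2$, so that the usual slopes are $\lambda_i=D_i(0)/F_i(0)$. The resonance estimates are $\lambda_V\simeq0.04$ and $\lambda_A\simeq0.003$--$0.02$ \cite{MP,BT}. PIBETA found $\lambda_V=0.10(6)$ assuming $\lambda_A=0$, and direct lattice calculations also exist \cite{latVA}.

Our first result (Appendix A) is that, for $q^2\le M_\pi^2/2$, i.e.\ $E_\gamma\ge35$~MeV,
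\begin{equation}
\frac{D_V(q^2)^2}{N_V}+\frac{D_A(q^2)^2}{N_A}\le\frac{M_\pi^5}{\alpha}\,(\alpha_\pi+\beta_\pi),
\qquad N_i=\int\frac{ds}{s^2}\,\rho_i(s).
\label{bound}
\end{equation}
Here $\alpha_\pi$ and $\beta_\pi$ are the charged-pion polarizabilities, and $\rho_{V,A}$ are the spin-one spectral functions of the two currents. With a factor $4/3$ on the right, the bound covers the whole Dalitz plot. It needs only unitarity, once-subtracted dispersion relations and the Baldin sum rule \cite{Baldin}. Bounding an absorptive part by the Schwarz inequality is an old idea \cite{DZ}, and $F_A(0)$ is known to be related to $\alpha_\pi-\beta_\pi$ \cite{Terentev}. To our knowledge Eq.~(\ref{bound}) is new.

The moment $N_V$ is twice the slope of the isovector vacuum polarization, $N_V=0.167(5)~{\rm GeV}^{-2}$ \cite{BMW}. From $\tau$ decays, $N_V-N_A=16\,C_{87}^{\rm eff}=0.134(3)~{\rm GeV}^{-2}$ \cite{GPR}. Using the upper values $N_V=0.172~{\rm GeV}^{-2}$ and $N_A=0.038~{\rm GeV}^{-2}$, we get
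\begin{equation}
|D_V|\le2.9\times10^{-3}R,\qquad|D_A|\le1.4\times10^{-3}R,\qquad
R^2=\frac{\alpha_\pi+\beta_\pi}{0.5\times10^{-4}\,{\rm fm}^3}.
\end{equation}
For $F_V(0)=0.0259$ and $F_A(0)=0.0119$ \cite{PIBETA}, this means $|\lambda_{V,A}|\lesssim0.11R$.

The sum $\alpha_\pi+\beta_\pi$ is not well measured. In units of $10^{-4}\,{\rm fm}^3$, two-loop chiral perturbation theory gives $0.16$ \cite{GIS}, a fit to $\gamma\gamma\to\pi^+\pi^-$ gives $0.18^{+0.11}_{-0.02}$ \cite{FK}, and a model of the Baldin integral gives $0.39(4)$ \cite{Petrunkin}. All of these have $R<1$. In that case $F_A$ varies by at most about $3\%$ for $E_\gamma>50$~MeV, whatever the resonance spectrum. The bound is too weak to decide between the model values of $\lambda_A$.

We now turn to the tensor current. With $\phi_{\mu\nu}=k_\mu\epsilon^*_\nu-k_\nu\epsilon^*_\mu$, we define
\begin{align}
\langle\gamma|\bar u\sigma_{\mu\nu}\gamma_5d|\pi^-\rangle&=-\frac e2\Big[f_T(q^2)\,\phi_{\mu\nu}+g_T(q^2)\,(q_\mu q^\alpha\phi_{\alpha\nu}-q_\nu q^\alpha\phi_{\alpha\mu})\Big],\label{fT}\\
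\langle\gamma|\bar u\sigma_{\mu\nu}u+\bar d\sigma_{\mu\nu}d|0\rangle&=\frac{ie}{3}\,f_\gamma\,\phi_{\mu\nu}.\label{fg}
\end{align}
Thus $f_\gamma=2f_{\gamma,u}-f_{\gamma,d}$, where $f_{\gamma,q}$ is the magnetic susceptibility times the quark condensate. The sign of $e$ is chosen so that $f_\gamma>0$.

Earlier determinations rest on the soft-pion relation $f_T=\sqrt2f_\gamma/(3F_\pi)$ \cite{BK,MP}. The most precise one we know, by Cirigliano et al.\ \cite{Cirigliano}, uses the lattice susceptibility of Ref.~\cite{Bali20} and assigns a $5\%$ error for chiral corrections.

For $m\ne0$, $f_\gamma$ has an ultraviolet divergence proportional to $m$, so the corrections depend on how it is subtracted. The choice suited to RPD is $f_\gamma^{\rm val}=(1-m\,\partial_{\rm val})f_\gamma$, where the derivative acts only on the mass of the quark line through the tensor current. Our second result (Appendix B) is the exact sum rule
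\begin{equation}
f_T(0)=\frac{\sqrt2\,f_\gamma^{\rm val}}{3F_\pi}\,(1+\delta),\qquad
\delta=\frac{m}{f_\gamma^{\rm val}}\int_{9M_\pi^2}^\infty\frac{ds}{s}\,\big[r_S(s)-r_P(s)\big].
\label{sumrule}
\end{equation}
The densities $r_S$ and $r_P$ receive contributions only from isovector scalar and pseudoscalar states other than the pion. The relevant masses are therefore those of the $a_0$ and the $\pi(1300)$, rather than $M_\rho$.

In Appendix C we show that $\delta$ has no one-loop chiral logarithm. With $x=M_\pi^2/(4\pi F_\pi)^2$,
\begin{equation}
\delta=c\,M_\pi^2+\tfrac34\,x^2\ln^2(M_\pi^2/\mu^2)+O(x^2\ln x),
\label{delta}
\end{equation}
where $c$ does not depend on $m$ and $\mu$ is a hadronic scale. The double logarithm amounts to $0.2\%$.

The lattice prescription of Refs.~\cite{Bali12,ETM} is different. It applies $1-m_q\partial/\partial m_q$ to $f_{\gamma,q}$, including the sea quark of flavour $q$. We call the resulting isoscalar combination $f_\gamma^{\rm lat}$, and the chiral limit $f_\gamma^0$. Both differ from $f_\gamma^{\rm val}$ by a logarithm. Up to terms of order $x^2$,
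\begin{equation}
f_\gamma^{\rm val}=f_\gamma^0\Big[1+\tfrac32\,x\ln\frac{\Lambda^2}{M_\pi^2}\Big]
=f_\gamma^{\rm lat}\Big[1+\tfrac34\,x\Big(\ln\frac{\Lambda^2}{M_\pi^2}-1\Big)\Big].
\label{convert}
\end{equation}
The scale $\Lambda$ represents a low-energy constant that is suppressed by the Zweig rule. A chiral logarithm in the susceptibility itself was found earlier in Ref.~\cite{Goeke}. Equations (\ref{sumrule})--(\ref{convert}) give $f_T(0)$ at next-to-leading order in terms of $c$ and $\Lambda$.

Symmetry does not fix these two constants, and the ranges we use for them are estimates (Appendix D). We take $\delta=0\pm2\%$ and vary $\Lambda$ between $0.5$ and $1.2$~GeV. The last bracket of Eq.~(\ref{convert}) is then $1.026(10)$, which agrees with the quark-mass dependence seen on the lattice. The physical-point calculation of Ref.~\cite{ETM} gives $f_\gamma^{\rm lat}=43.0(1.2)$~MeV. In the $\overline{\rm MS}$ scheme at $2$~GeV we obtain
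\begin{equation}
f_T(0)=0.226\pm0.005_{\rm chiral}\pm0.006_{\rm lattice}.
\label{result}
\end{equation}
The total error is $0.008$, against $0.014$ previously (Table~\ref{tab}).

\begin{table}[ht]
\centering
\caption{Determinations of the tensor form factor. Where two errors are given, they are chiral and lattice, in that order.}
\label{tab}
\begin{tabular}{|l|l|l|c|l|}
\hline
 & Relation & Input for $f_\gamma$ & Scale & $f_T(0)$\\\hline
Ref.~\cite{MP} & soft pion & one resonance & 1 GeV & $0.24(4)$\\\hline
Ref.~\cite{Cirigliano} & soft pion & lattice \cite{Bali20} & 2 GeV & $0.232(12)(8)$\\\hline
This work & Eqs.~(\ref{sumrule})--(\ref{convert}) & lattice \cite{ETM} & 2 GeV & $0.226(5)(6)$\\\hline
\end{tabular}
\end{table}

For chiral-limit input the logarithm in Eq.~(\ref{convert}) is a $7\%$ effect, which exceeds the error assigned in Ref.~\cite{Cirigliano}. Identifying $f_\gamma^0$ with the extrapolated value $45.4(1.5)$~MeV of Ref.~\cite{Bali20} would give $f_T(0)\simeq0.25$, about two standard deviations above Eq.~(\ref{result}). We use Ref.~\cite{ETM} because it needs no chiral extrapolation and provides both flavours.

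Finally, PIBETA implies $-2.0\times10^{-4}<\epsilon_Tf_T<2.6\times10^{-4}$ at $90\%$ C.L., with the tensor coupling $\epsilon_T$ normalized as in Ref.~\cite{Bhatta}. Hence
\begin{equation}
-0.9\times10^{-3}<{\rm Re}\,\epsilon_T<1.2\times10^{-3}.
\end{equation}
This limit is dominated by the experimental error, so the smaller hadronic error does not tighten it appreciably.

\appendix

\section{The unitarity bound}

Cross the photon to the initial state, and let $P=p+k$ and $s=P^2$. We work in the centre-of-mass frame with a real transverse polarization $\boldsymbol\epsilon$. Let $j_V$ be the component of the vector current along $\hat{\mathbf k}\times\boldsymbol\epsilon$, and $j_A$ the component of the axial current along $\boldsymbol\epsilon$. We have $\sqrt s\,|\mathbf k|=p\cdot k=(s-M_\pi^2)/2$. Up to constant phases, Eq.~(\ref{VA}) therefore gives
\[
\langle0|j_i|\gamma\pi^-\rangle_{\rm SD}=\frac{e\,(s-M_\pi^2)}{2M_\pi}\,F_i(s).
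\]
The point-like terms have no cut. Unitarity then reads
\begin{equation}
\frac{e\,(s-M_\pi^2)}{M_\pi}\,|{\rm Im}F_i|=\Big|\sum_X(2\pi)^4\delta^4(P-p_X)\,\langle0|j_i|X\rangle\langle X|\mathcal T|\gamma\pi^-\rangle\Big|,
\label{unit}
\end{equation}
where $X$ is purely hadronic at this order in $e$. Only states with $J^P=1^-$ contribute for $i=V$, and only states with $J^P=1^+$ for $i=A$. Summing over those states, define
\begin{align*}
\sum_X(2\pi)^4\delta^4(P-p_X)\,|\langle0|j_i|X\rangle|^2&=2\pi s\,\rho_i(s),\\
\sum_X(2\pi)^4\delta^4(P-p_X)\,|\langle X|\mathcal T|\gamma\pi^-\rangle|^2&=2(s-M_\pi^2)\,\sigma_i(s).
\end{align*}
In this normalization $\rho_i\to1/(4\pi^2)$ at large $s$. The $\sigma_i$ are partial photoabsorption cross sections. The two sets of states are orthogonal, so $\sigma_V+\sigma_A\le\sigma_{\rm tot}$.

The Schwarz inequality applied to Eq.~(\ref{unit}) gives
\begin{equation}
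({\rm Im}F_i)^2\le\frac{M_\pi^2\,s\,\rho_i\,\sigma_i}{\alpha\,(s-M_\pi^2)}.
\label{local}
\end{equation}
We insert this into the once-subtracted dispersion relation
\[
D_i(t)=\frac{M_\pi^2}{\pi}\int ds\,\frac{{\rm Im}F_i(s)}{s(s-t)}
\]
and apply the Schwarz inequality to the $s$ integral:
\begin{equation}
D_i(t)^2\le\frac{M_\pi^6}{\pi^2\alpha}\,N_i(t)\int\frac{ds\,\sigma_i}{(s-M_\pi^2)^2},\qquad
N_i(t)=\int ds\,\frac{(s-M_\pi^2)\,\rho_i}{s\,(s-t)^2}.
\label{global}
\end{equation}
For $t\le M_\pi^2/2$ we have $(s-t)^2\ge s^2-2st\ge s(s-M_\pi^2)$, and hence $N_i(t)\le N_i$. For $t\le M_\pi^2$ the kernel is at most $1/[s(s-M_\pi^2)]$. Since $s\ge4M_\pi^2$, this gives $N_i(t)\le\frac43N_i$.

With $\nu=(s-M_\pi^2)/(2M_\pi)$, the Baldin sum rule \cite{Baldin} is
\[
\alpha_\pi+\beta_\pi=\frac1{2\pi^2}\int\frac{d\nu}{\nu^2}\,\sigma_{\rm tot}=\frac{M_\pi}{\pi^2}\int\frac{ds\,\sigma_{\rm tot}}{(s-M_\pi^2)^2}.
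\]
Dividing Eq.~(\ref{global}) by $N_i$ and summing over $i$ proves Eq.~(\ref{bound}).

As a check, consider one narrow resonance with decay constant $f$ and radiative width $\alpha g^2|\mathbf k|^3/3$. It gives
\[
\rho=f^2\delta(s-M_R^2),\quad\sigma=\pi^2\alpha g^2(s-M_\pi^2)\,\delta(s-M_R^2),\quad F=\frac{M_\pi M_R\,gf}{M_R^2-q^2}.
\]
These saturate Eqs.~(\ref{local}) and (\ref{global}), so the constants in them cannot be lowered.

\section{The sum rule}

Let $\psi=(u,d)^T$ and $\tau^A=(1,\tau^a)$, and define
\[
S^A=\bar\psi\tau^A\psi,\quad P^a=\bar\psi\,i\gamma_5\tau^a\psi,\quad
T^A_{\mu\nu}=\bar\psi\sigma_{\mu\nu}\tau^A\psi,\quad\tilde T^a_{\mu\nu}=\bar\psi\sigma_{\mu\nu}i\gamma_5\tau^a\psi.
\]
We use a regulator that preserves the non-singlet chiral symmetry, and consider
\begin{align*}
-i\int d^4y\,e^{-ipy}\langle\gamma|{\rm T}\,\tilde T^a_{\mu\nu}(0)P^b(y)|0\rangle&=\frac{ie}3\,\delta^{ab}\,G_P(p^2,q^2)\,\phi_{\mu\nu}+\dots,\\
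-i\int d^4y\,e^{-ipy}\langle\gamma|{\rm T}\,T^a_{\mu\nu}(0)S^b(y)|0\rangle&=\frac{ie}3\,\delta^{ab}\,G_S(p^2,q^2)\,\phi_{\mu\nu}+\dots
\end{align*}
The dots stand for the second structure of Eq.~(\ref{fT}). It is the only other one allowed by parity and gauge invariance, and it vanishes at $p=0$.

The operators $T^a$ and $\tilde T^a$ have $G$ parity $+1$, while $P^a$, $S^a$ and the pion have $-1$. Only the isoscalar electromagnetic current therefore contributes, both here and in Eq.~(\ref{fT}). By isospin the same holds in Eq.~(\ref{fg}).

\paragraph{Pseudoscalar channel.}
Add $-\eta P^3$ to the Lagrangian, with $\eta$ constant. The rotation $\psi\to e^{-i\theta\gamma_5\tau^3/2}\psi$, with $\tan\theta=\eta/m$, removes this term and replaces $m$ by $\sqrt{m^2+\eta^2}$. It leaves the electromagnetic current unchanged and has no anomaly at order $e$. It maps $\tilde T^3$ to $\cos\theta\,\tilde T^3+\sin\theta\,T^0$. The terms of $\langle\gamma|\tilde T^3|0\rangle$ linear in $\eta$ then give
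\begin{equation}
m\,G_P(0,0)=f_\gamma.
\label{WI}
\end{equation}
This is the tensor analogue of the identity behind the Gell-Mann--Oakes--Renner relation \cite{GMOR,GL}.

To isolate the pion pole we use $\langle\pi^b|P^a|0\rangle=\delta^{ab}G_\pi$, where $mG_\pi=F_\pi M_\pi^2$ exactly \cite{GL}. With $|\pi^-\rangle=(|\pi^1\rangle-i|\pi^2\rangle)/\sqrt2$, Eq.~(\ref{fT}) implies
\[
\langle\gamma|\tilde T^a_{\mu\nu}|\pi^b\rangle=-\frac{ie}{\sqrt2}\,\delta^{ab}f_T\,\phi_{\mu\nu}+\dots
\]
Hence
\[
G_P(p^2,0)=\frac{3\,G_\pi f_T(0)}{\sqrt2\,(M_\pi^2-p^2)}+\bar G_P(p^2),
\]
where $\bar G_P$ is regular below the three-pion threshold. Equation (\ref{WI}) becomes
\begin{equation}
f_\gamma=\frac3{\sqrt2}\,F_\pi f_T(0)+m\,\bar G_P(0).
\label{pole}
\end{equation}

\paragraph{Scalar channel.}
For an isoscalar photon and unequal quark masses, write
\[
\langle\gamma|\bar u\sigma_{\mu\nu}u|0\rangle=\frac{ie}6\,h(m_u,m_d)\,\phi_{\mu\nu}.
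\]
For the $d$ quark the two arguments are exchanged, so $f_\gamma=h(m,m)$. A constant source for $S^3$ shifts $m_u$ and $m_d$ in opposite directions, which gives
\begin{equation}
G_S(0,0)=(\partial_1-\partial_2)h=\partial_{\rm val}f_\gamma.
\label{GS}
\end{equation}
The last equality holds because the $u$ and $d$ sea contributions cancel in the difference.

\paragraph{The difference.}
Subtracting $m$ times Eq.~(\ref{GS}) from Eq.~(\ref{pole}), we find
\begin{equation}
f_\gamma^{\rm val}=\frac3{\sqrt2}\,F_\pi f_T(0)+m\,\big[\bar G_P(0)-G_S(0,0)\big].
\label{exact}
\end{equation}
The products $mP^a$ and $mS^a$ need no renormalization. Once the tensor current is renormalized, power counting leaves one divergence. It is a contact term made of the photon field strength, a tensor source and a scalar or pseudoscalar source. This term has dimension four, so its coefficient is logarithmic and is fixed by massless perturbation theory. There, anticommuting $\gamma_5$ along the quark line gives $G_P=G_S$ to all orders. The bracket in Eq.~(\ref{exact}) is therefore finite.

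Since the perturbative parts cancel at large $p^2$, we write an unsubtracted dispersion relation for $G_P-G_S$ at $q^2=0$. With $\pi r_P={\rm Im}\,\bar G_P(s)$ and $\pi r_S={\rm Im}\,G_S(s,0)$, Eq.~(\ref{exact}) becomes Eq.~(\ref{sumrule}). Equation (\ref{exact}) and the chiral expansion below do not rely on this last step.

\section{The chiral expansion}

We use the $O(4)$ form of the two-flavour effective theory \cite{GL}, with the unit vector $U=(\sqrt{1-\pi^2/F^2},\,\pi^a/F)$. Both $(S^0,P^a)$ and $(T^0,\tilde T^a)$ are $O(4)$ vectors, with sources $\chi/(2B)$ and $t_{\mu\nu}$ respectively. Since $T^a$ is dual to $\tilde T^a$, it needs no separate source.

Tensor sources were included in the chiral Lagrangian in Ref.~\cite{CM}. We keep the terms at most linear in $t$ and drop the isovector gauge fields. At lowest order these are
\begin{align*}
\mathcal L_2&=\tfrac12F^2\,\partial_\mu U\cdot\partial^\mu U+F^2\,\chi\cdot U,\\
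\mathcal L_t&=\kappa\,\mathcal F^{\mu\nu}\,t_{\mu\nu}\cdot U+\kappa'\,\varepsilon^{\mu\nu\alpha\beta}\varepsilon_{ABCD}\,t^A_{\mu\nu}U^B\partial_\alpha U^C\partial_\beta U^D,
\end{align*}
where $\mathcal F^{\mu\nu}$ is the isoscalar field strength.

At relative order $p^{2n}$, the leading logarithm $L^n$ is fixed by the $n$-loop graphs \cite{BC}. Here $L=M^2\ln(M^2/\mu^2)/(4\pi F)^2$ and $M^2=2Bm$. These graphs have one vertex from $\mathcal L_t$ and all the others from $\mathcal L_2$.

The isoscalar photon does not appear in $\mathcal L_2$. It first couples to pions through the Wess--Zumino--Witten term, at order $p^4$. The tensor vertex in these graphs must therefore be $\kappa$, and that vertex is just a shift of $\chi$ in $\mathcal L_2$. Consequently, to all orders, $f_\gamma$ has the leading logarithms of $\langle S^0\rangle$, and $f_T$ has those of $G_\pi$.

The source of $S^a$ appears in neither $\mathcal L_2$ nor $\mathcal L_t$. So $mG_S$ has no leading logarithms, and at next-to-leading order $G_S(0,0)$ is a tree-level constant.

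At one loop only tadpoles occur, with $\langle\pi^a\pi^b\rangle=\delta^{ab}F^2L$. They give $\langle U^0\rangle=1-\frac32L$. The vertex $(\pi\cdot\partial\pi)^2/(2F^2)$ gives the wave-function factor $Z=1-L$, and $\langle0|U^a|\pi^b\rangle=\delta^{ab}\sqrt Z/F$. Up to counterterms analytic in $M^2$ and $q^2$,
\begin{equation}
f_\gamma=f_\gamma^0\,(1-\tfrac32L),\qquad f_T=\frac{\sqrt2f_\gamma^0}{3F}\,(1-\tfrac12L).
\label{oneloop}
\end{equation}
Since $F_\pi=F(1-L)$ \cite{GL}, the logarithm cancels in $F_\pi f_T/f_\gamma^{\rm val}$.

More generally, $1+\delta$ has the leading logarithms of $F_\pi^2M_\pi^2/(m|\langle S^0\rangle|)$. Through two loops these are known \cite{BijC}:
\[
\frac{M_\pi^2}{M^2}=1+\tfrac12L+\tfrac{17}8L^2,\qquad\frac{F_\pi}F=1-L-\tfrac54L^2,\qquad\frac{|\langle S^0\rangle|}{2BF^2}=1-\tfrac32L-\tfrac98L^2.
\]
The ratio is
\[
\frac{1-\frac32L-\frac38L^2}{1-\frac32L-\frac98L^2}=1+\tfrac34L^2+O(L^3),
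\]
which proves Eq.~(\ref{delta}).

The first equality in Eq.~(\ref{convert}) follows from Eq.~(\ref{oneloop}) and defines $\Lambda$. For the second, note that the isovector photon cancels between the two flavours in $f_\gamma^{\rm lat}$. Using $df_\gamma/dm=(\partial_1+\partial_2)h$ and Eq.~(\ref{GS}),
\[
f_\gamma^{\rm lat}=(1-m\partial_1)h=f_\gamma-\frac m2\Big[G_S(0,0)+\frac{df_\gamma}{dm}\Big].
\]
Now insert $f_\gamma=f_\gamma^{\rm val}+mG_S(0,0)$, with $G_S(0,0)$ constant at this order:
\begin{equation}
f_\gamma^{\rm val}-f_\gamma^{\rm lat}=m\,\partial_2h=\frac m2\,\frac{df_\gamma^{\rm val}}{dm}=\tfrac34\,f_\gamma^0\,x\Big(\ln\frac{\Lambda^2}{M_\pi^2}-1\Big).
\label{sea}
\end{equation}
This completes the proof of Eq.~(\ref{convert}). The derivative $\partial_2h$ is the response of a $u$-quark operator to $m_d$. It needs an extra quark loop, and so is suppressed by $1/N_C$.

\section{Numerical input and error estimates}

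We use $M_\pi=139.6$~MeV and $F_\pi=92.2$~MeV, so that $x=0.0145$.

\paragraph{Lattice input.}
In our sign convention Ref.~\cite{ETM} gives $f^{\rm lat}_{\gamma,u}=43.73(64)$~MeV and $f^{\rm lat}_{\gamma,d}=44.45(74)$~MeV. In terms of connected and disconnected parts, these are $C+\frac32D$ and $C-3D$. Treating $C$ and $D$ as uncorrelated gives $C=43.97(60)$~MeV and $D=-0.16(14)$~MeV. Then $f_\gamma^{\rm lat}=C+6D=43.01(1.05)$~MeV. The mass derivative of the disconnected part was omitted in Ref.~\cite{ETM}. To allow for it we add half of $|6D|$ in quadrature, for a total error of $1.2$~MeV.

\paragraph{The scale $\Lambda$.}
As is usual for Zweig-suppressed constants, we let the counterterm vanish at a hadronic scale. We take $\Lambda=M_\rho$ and vary it from $0.5$ to $1.2$~GeV. Equation (\ref{sea}) then gives $1.1(4)$~MeV.

Table IV of Ref.~\cite{ETM} allows an approximate check. On the finest ensemble, with twisted-mass currents, the unsubtracted and subtracted values are $46.68$ and $43.69$~MeV for the $u$ quark, and $84.21$ and $51.10$~MeV for the $s$ quark. We interpolate quadratically in the valence mass with $m_s/m\simeq27$, neglecting disconnected parts and the strange sea derivative. The valence part of the light-quark subtraction is then
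\[
2\times\frac{84.21-46.68}{26}-\frac{84.21-51.10}{27}\simeq1.7~{\rm MeV}.
\]
The full subtraction is $3.0$~MeV. This leaves $1.3$~MeV for the sea part, in agreement with Eq.~(\ref{sea}).

\paragraph{The remainder $\delta$.}
A state of mass $M_R$ with the same residue as the pion contributes $M_\pi^2/M_R^2$ to $|\delta|$. For the lightest candidate, the $a_0(980)$, this is $2\%$, which we adopt as the error.

Quark--hadron duality suggests a smaller value. For free quarks $f_\gamma$ diverges as $(3m/4\pi^2)\ln\Lambda_{\rm UV}^2$ \cite{Bali12,ETM}. By Eq.~(\ref{WI}), both densities then approach $3/(4\pi^2)$. Replacing them by step functions with thresholds $s_P$ and $s_S$, and taking $m\simeq3.5$~MeV, gives
\[
\delta\simeq\frac{3m}{4\pi^2f_\gamma^{\rm val}}\ln\frac{s_P}{s_S}\simeq0.006\,\ln\frac{s_P}{s_S}.
\]
This is about $1\%$ even if the thresholds differ by a factor of five.

The chiral error in Eq.~(\ref{result}) combines in quadrature $2\%$ from $\delta$, $1\%$ from $\Lambda$ and $0.5\%$ for terms of order $x^2$.

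\end{document}
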